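\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{custom}[theorem]{}

\title{Integral bases of perfect matchings with small coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a matching-covered graph on $n$ vertices, and let $L$ be the lattice generated by its perfect matchings. Carvalho, Lucchesi, and Murty (2002) showed that $L$ has a lattice basis of perfect matchings, and Abdi and Silina (2025) found a polyhedral proof. We show that the basis can be chosen so that, for every $x\in L$, the absolute values of the coefficients of $x$ add up to $O(n)\cdot\|x\|_1$. The factor $n$ is best possible, and the earlier bound on the coefficients was exponential. As an application, we prove a weak form of the generalized Berge--Fulkerson conjecture: every $r$-graph has a list of perfect matchings that covers each edge exactly $k$ times, where $k$ is polynomial in $n$. For bridgeless cubic graphs we get $k=O(n^3)$. The proof rests on a description of the perfect matching polytope near a face of full support in terms of paths in a tree.
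\end{abstract}

\section{Introduction}

A connected graph $G=(V,E)$ with $E\neq\emptyset$ is \emph{matching-covered} if each of its edges lies in a perfect matching. Parallel edges are allowed, and we write $n:=|V|$ and $m:=|E|$. We identify an edge set with its incidence vector. The convex hull of the perfect matchings is the \emph{perfect matching polytope} $P(G)$, and their integer combinations form the \emph{matching lattice} $L(G)$.

The study of $L(G)$ grew out of edge colouring. For $r\geq1$, an \emph{$r$-graph} is an $r$-regular graph in which at least $r$ edges leave every vertex set of odd size. Seymour~\cite{Sey79}, generalizing a conjecture of Berge and Fulkerson~\cite{Ful71}, conjectured that in an $r$-graph the all-$2$s vector is a sum of perfect matchings. He proved this for $r=3$ when subtraction is allowed. Lov\'asz~\cite{Lov87} then determined $L(G)$ for every $G$. Carvalho, Lucchesi, and Murty~\cite{CLM12,CLM3} proved that $L(G)$ has a lattice basis of perfect matchings. Recently, Abdi and Silina~\cite{AS25} gave short polyhedral proofs of both theorems, and Silina~\cite{Sil25} showed how to find such a basis in polynomial time.

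These results leave open how much subtraction is needed. The bases are built one dimension at a time, and each step can feed into all earlier coefficients. The only explicit bound we know of is due to Silina~\cite{Sil23}. For an $r$-graph that is a non-Petersen brick, she writes the all-$1$s vector in a basis of perfect matchings with integer coefficients of absolute value at most $2^{m-n+1}$.

\subsection{The Main Theorem and the Covering Theorem}

Throughout, $\|x\|$ is the $\ell_1$-norm, and $O(\cdot)$ hides absolute constants only. If $B$ is linearly independent and $x=\sum_{b\in B}\alpha_bb$, we put $\|x\|_B:=\sum_{b\in B}|\alpha_b|$. Our main result is the following form of the basis theorem.

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $c$ such that for every matching-covered graph $G$ on $n$ vertices, $L(G)$ has a lattice basis $B$ of perfect matchings with
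\[
\|x\|_B\leq c\,n\,\|x\|\qquad\text{for all }x\in L(G).
\]
Conversely, for every even $n\geq6$ there are a matching-covered graph $G$ on $n$ vertices and a vector $x\in L(G)$ with $\|x\|=6$ such that $\sum_M|\alpha_M|\geq n-2$ whenever $x=\sum_M\alpha_MM$ is a linear combination of perfect matchings.
\end{theorem}

In the setting of \cite{Sil23} mentioned above, the absolute values of the coefficients of the all-$1$s vector thus add up to $O(nm)$. Small coefficients also let us remove subtraction altogether, at the price of a polynomial multiplier.

\begin{theorem}[Covering Theorem]\label{cover}
There is an absolute constant $c'$ with the following property. If $G$ is an $r$-graph on $n$ vertices and $k\geq c'n^3\min\{r,n\}^2$ is even, then $G$ has a list of $kr$ perfect matchings, repetitions allowed, that covers every edge exactly $k$ times.
\end{theorem}

Edmonds' theorem gives such a list for some $k$, and Cramer's rule bounds this $k$ by a determinant. We are not aware of an earlier subexponential bound, even for cubic graphs. Seymour's conjecture asks for $k=2$, and we do not obtain a bound independent of $n$.

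\subsection{Cuts and the perfect matching polytope}

A vector $x\in\R^E$ is \emph{regular} if $x(\delta(v))$ has the same value $\deg(x)$ at every vertex $v$. In that case $|\deg(x)|\cdot n/2\leq\|x\|$. A cut $\delta(X)$ is \emph{odd} if $|X|$ is odd, and \emph{nontrivial} if $1<|X|<n-1$. Its \emph{contractions} are $G/X$ and $G/\bar X$, where $\bar X:=V\setminus X$. A nontrivial odd cut is \emph{tight} if every perfect matching meets it once. It is \emph{separating} if every edge lies in a perfect matching that meets it once.

A matching-covered graph with no tight cut is a \emph{brace} if it is bipartite, and a \emph{brick} if it is not. A \emph{Petersen brick} is the Petersen graph, possibly with parallel edges added. A matching-covered graph is \emph{Birkhoff--von Neumann (BvN)} if every non-negative regular vector lies in $\cone(P(G))$. We use the following known facts about a matching-covered graph $G$.

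\begin{itemize}
\item[(F1)] The cone of $P(G)$ consists of the regular vectors $x\geq0$ with $x(C)\geq\deg(x)$ for all odd cuts $C$~\cite{Edm65}.
\item[(F2)] If $G$ is a brick or is bipartite, then $\lin(P(G))$ is the space of all regular vectors. Its dimension is $m-n+1$ or $m-n+2$, respectively~\cite{ELP82}.
\item[(F3)] If $x\in\lin(P(G))\cap\Z^E$, then $2x\in L(G)$. If in addition $G$ is a non-Petersen brick, then $x\in L(G)$~\cite{Lov87}.
\item[(F4)] Deleting a vertex leaves $G$ connected. Deleting two vertices of a brick, or two vertices of opposite colours of a bipartite $G$, leaves a graph with a perfect matching (see \cite{LM24}).
\item[(F5)] A non-bipartite $G$ has a subgraph $J$ that arises from $K_4$ or the triangular prism by replacing edges with paths of odd length, and such that $G-V(J)$ has a perfect matching~\cite{Lov83}.
\item[(F6)] Bipartite graphs are BvN, and so are bricks with no separating cut. A separating cut is tight if $G$ is BvN or if one of its contractions is bipartite. If $G_1,G_2$ are the contractions of a separating cut $C$, then the perfect matchings that meet $C$ once span a space of dimension $\dim\lin(P(G_1))+\dim\lin(P(G_2))-|C|$ (see \cite{CLM04,LM24} and \cite[\S1.2, 3.1, 3.5]{AS25}).
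\end{itemize}

\subsection{Proof ingredients: two lemmas and the Ray Theorem}

\paragraph{The BvN Lemma.} When no odd cut inequality is needed, the factor $n$ disappears.

\begin{lemma}\label{bvn}
If $G$ is BvN, then the regular vectors have a basis $B$ of perfect matchings such that every integral regular vector $x$ has integer coefficients and satisfies $\|x\|_B\leq19\|x\|$.
\end{lemma}

\paragraph{The Congruence Lemma.} The second lemma restricts how a perfect matching can meet a separating cut.

\begin{lemma}\label{congruence}
Let $C$ be a separating cut of a matching-covered graph. If no perfect matching has exactly three edges in $C$, then $|M\cap C|\equiv1\pmod 4$ for every perfect matching $M$.
\end{lemma}

\begin{corollary}[\cite{CL00}]\label{three}
Every separating cut of a non-Petersen brick has exactly three edges in common with some perfect matching.
\end{corollary}

The corollary is due to Campos and Lucchesi. The published results of \cite{CLM12} and the Intersection Theorem of \cite{AS25} provide one such cut, whereas we need the statement for a prescribed cut. Since \cite{CL00} is an unpublished report, we derive it from Lemma~\ref{congruence} and (F3).

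\paragraph{The Ray Theorem.} Let $F$ be a face of $P(G)$ whose perfect matchings cover all edges. The odd cut inequalities that hold with equality on $F$ decompose $G$ into a tree of bricks and braces. We show that each face having $F$ as a facet corresponds to a path between two bricks of this tree, which we call a \emph{ray}. The Ray Theorem (Theorem~\ref{ray}) selects rays that form a spanning tree on the bricks, in such a way that each path of the spanning tree has total weight $O(n)$.

\paragraph{Proof outline.} As in \cite{CLM3,AS25}, we reduce to bricks, merge bases along separating cuts, and add perfect matchings that meet such cuts three times. To keep the coefficients from compounding, we treat all the cuts at once. We choose $F$ so that its pieces are BvN or Petersen bricks, and use Lemma~\ref{bvn} to get a basis of $\lin(F)$. By Corollary~\ref{three}, each selected ray is realized by a perfect matching. We pick the realization so that subtracting it changes the other coefficients by at most a constant times the weight of the ray. Finally, we exchange one basis element for each Petersen piece.

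\paragraph{Paper outline.} The two lemmas are proved in \S\ref{sec:bvn} and \S\ref{sec:congruence}. In \S\ref{sec:ingredients} we develop trees and rays, and in \S\ref{sec:ray} we prove the Ray Theorem. The Main Theorem and the Covering Theorem follow in \S\ref{sec:main}.

\section{Proof of the BvN Lemma}\label{sec:bvn}

Since $G$ is BvN,
\begin{equation}\label{noodd}
\text{no non-negative regular vector of positive degree vanishes on an odd cut.}
\end{equation}
We also need a remark on the set $\Gamma(S)$ of vertices adjacent to a nonempty vertex set $S$. In any matching-covered graph,
\begin{equation}\label{hall}
|\Gamma(S)|>|S|\text{ unless $S$ is the whole vertex set or one side of a bipartition.}
\end{equation}
Indeed, if $|\Gamma(S)|\leq|S|$, then every perfect matching maps $S$ onto $\Gamma(S)$, so $\Gamma(\Gamma(S))\subseteq S$. Hence no edge leaves $S\cap\Gamma(S)$ or $S\cup\Gamma(S)$, and \eqref{hall} follows by connectivity.

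\paragraph{The base graph.} If $G$ is bipartite, let $J$ be a single edge. Otherwise take $J$ from (F5). It does not come from the prism, as weight $1$ on the two subdivided triangles and weight $2$ on a perfect matching of the rest would violate \eqref{noodd}. So $J$ comes from $K_4$ and has three perfect matchings. In this case, \eqref{hall} for $J$ and Hall's theorem give, for each $u\in V(J)$, a permutation of $V(J)-u$ that moves every vertex to a neighbour in $J$. Summing the corresponding edges gives a vector $q_u\geq0$ on $E(J)$ with degree $0$ at $u$ and degree $2$ at the other vertices of $J$.

Put $U:=V\setminus V(J)$ and $E':=E\setminus E(J)$. Let $M$ be the union of a perfect matching $M_U$ of $G[U]$ and a perfect matching of $J$. Write $v'$ for the mate of $v$ in $M$.

\paragraph{Alternating paths.} Define a digraph $\vec G$ on $V$ with an arc from $v$ to $w'$ for each edge $vw\notin M$ with $w\in U$. We read this arc as the walk $v,w,w'$ in $G$.

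Suppose two directed paths $P,Q$ from the same vertex $u\in V(J)$ are paths in $G$ as well. Then their last vertices $v,w$ are not adjacent. This is clear if $G$ is bipartite. Otherwise an edge $vw$ would make $(M_U\sd P)+(M_U\sd Q)+vw+q_u$ a regular vector of degree $2$ that vanishes on $\delta(U+u)$, contrary to \eqref{noodd}. It follows that \emph{every} directed path from $V(J)$ is a path in $G$, since its first repeated vertex would give an edge between the last vertices of two initial subpaths.

The set $S$ of vertices reachable from $V(J)$ satisfies $\Gamma(S)\subseteq\{v':v\in S\}$ and spans an edge, so $S=V$ by \eqref{hall}. Give the edges outside $M$ distinct powers of $2$ as lengths, and the edges of $M$ length $0$. Let $P_v$ be the shortest directed path from $V(J)$ to $v$. It is unique, and its initial directed subpaths are again of this form.

\paragraph{Walks.} For $f=vw\in E'\setminus M$, let $W_f$ be the walk made of $P_v$, the edge $f$, and the reverse of $P_w$. For $f=vv'\in M_U$, the path $P_v$ ends with the step $v'v$, and the reverse of $P_{v'}$ starts with it. Let $W_f$ be the walk obtained by overlapping them in that step. We identify a walk with its reverse.

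The \emph{vector} of a walk counts $+1$ for each traversal of an edge outside $M$, and $-1$ for each traversal of an edge of $M$. If $p_v$ is the vector of $P_v$, then for every $f=vw\in E'$ the vector of $W_f$ is $\omega_f:=f+p_v+p_w$. As $p_v=0$ for $v\notin U$, every regular $y$ of degree $0$ satisfies
\begin{equation}\label{walks}
\sum_{f\in E'}y_f\,\omega_f=y\qquad\text{on }E'.
\end{equation}

For each $v\in U$, the last two edges of $P_v$ define the same walk. These $|U|$ identifications form a forest on $E'$. To see this, suppose they contain a cycle, and choose $v$ on it with $P_v$ shortest. Let $P_v$ end with $z,v',v$. The only other possible identification at $zv'$ is with the edge $zz'$, and the other one at $zz'$ comes from $P_z$. But $P_z$ is shorter than $P_v$. Hence there are at most $|E'|-|U|$ distinct walks, and each is $W_f$ for some $f\notin M$.

\paragraph{Cutting a walk into cycles.} Let $W=W_f$ with $f=vw\notin M$. The paths $P_v,P_w$ start at different vertices $u_1,u_2$, so they have no common vertex in $\vec G$. Thus the components of their intersection in $G$, called \emph{segments}, are paths that begin and end with edges of $M$ and are traversed by $P_v$ and $P_w$ in opposite directions.

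The two paths meet the segments in the same order $S_1,\dots,S_t$. For suppose $P_v$ goes from $S$ to $S'$ while $P_w$ goes from $S'$ to $S$. Then each of these two subpaths, reversed, could replace the other. They therefore have the same length and the same edges, so $S=S'$.

Cutting $W$ at the segments gives an alternating $u_1u_2$-path $Z_0$ and alternating cycles $Z_1,\dots,Z_t$, whose vectors add up to $\omega_f$. For $t=0$ we take $Z_0=W$. Otherwise $Z_0$ consists of $S_1$ and the parts of both paths before it. For $0<i<t$, the cycle $Z_i$ consists of $S_i$, $S_{i+1}$, and the parts between them. The cycle $Z_t$ consists of $S_t$, the parts after it, and $f$. Note that $Z_i$ and $Z_j$ are vertex-disjoint when $|i-j|\geq2$. The decomposition depends only on $W$, as the segments are its maximal doubly traversed paths. If $t\geq1$ and $g\in M$ lies on $S_t$, then $W^-:=W_g$ has the decomposition $Z_0,\dots,Z_{t-1}$.

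Choose a perfect matching $M_W$ that agrees on $E'$ with $M\sd Z_t\sd Z_{t-2}\sd\cdots$. For this we only need a perfect matching of $J-u_1-u_2$, which is trivial if $J$ is an edge. Otherwise $2M_U+2(M_U\sd Z_0)+q_{u_1}+q_{u_2}$ is regular, so its support contains a perfect matching through the first edge of $Z_0$. This matching contains $Z_0\setminus M$, and hence matches $J-u_1-u_2$ within $J$. With $M_{W^-}:=M$ when $t=0$, we obtain
\begin{equation}\label{two}
\omega_f=M_W+M_{W^-}-2M\qquad\text{on }E'.
\end{equation}

\paragraph{The basis.} Let $B$ consist of the matchings $M_W$ and the perfect matchings of $J$ extended by $M_U$. Then $|B|\leq m-n+2$ if $G$ is bipartite, and $|B|\leq m-n+1$ otherwise. In each case the bound is the dimension of the space of regular vectors.

Let $x$ be integral and regular, and put $y:=x-\deg(x)M$, so that $\|y\|\leq2\|x\|$. By \eqref{walks} and \eqref{two}, some integer combination $x'$ of $B$ has the same degree as $x$ and agrees with $x$ on $E'$, and its coefficients have total absolute value at most $|\deg(x)|+4\|y\|\leq9\|x\|$. The vector $x-x'$ has degree $0$ and is supported on $J$. If $J$ is an edge, it is zero. Otherwise it is a combination of the three extended perfect matchings of $J$. The coefficients are its entries at a vertex of degree three in $J$, so they are integers of total absolute value at most $10\|x\|$. Thus $B$ spans the regular vectors, so it is a basis, and $\|x\|_B\leq19\|x\|$.\qed

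\section{Proof of the Congruence Lemma}\label{sec:congruence}

We use the delta-matroids of matchable sets and their representation by skew-symmetric matrices, as in Bouchet~\cite{Bou89}. An induced path on four vertices will produce a Petersen configuration; a similar step appears for permutation graphs in \cite{KSY13}.

Let $X_1,X_2$ be the shores of $C$. Form $H_i$ from $G[X_i]$ by adding each $e\in C$ as a new vertex, joined to the end of $e$ in $X_i$. Call $S\subseteq C$ \emph{$i$-feasible} if $H_i[X_i\cup S]$ has a perfect matching, and \emph{feasible} if this holds for $i=1,2$. The feasible sets are exactly the sets $M\cap C$, and they include all singletons. Taking the symmetric difference of two matchings gives the \emph{pairing rule}: if $S,S'$ are $i$-feasible, then $S\sd S'$ can be split into pairs so that $S\sd Z$ is $i$-feasible for every union $Z$ of pairs. When $S'$ is a singleton, this shows that
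\begin{equation}\label{pairs}
\text{any two elements of an $i$-feasible set lie in an $i$-feasible triple inside it.}
\end{equation}

Suppose the lemma fails. Let $S$ be a smallest feasible set with $|S|\equiv3\pmod4$, so $|S|\geq7$. Give a triple of $S$ \emph{colour} $i$ if it is $i$-feasible, and colour $0$ if it is neither $1$- nor $2$-feasible. By assumption the colour is well defined. We denote it by $[bcd]$.

\paragraph{Matrices.} Fix $a\in S$ and put $W:=S-a$. Take the Tutte matrix of $H_i$ with algebraically independent real entries, make a principal pivot on $X_i+a$, and restrict to $S$. By Tucker's pivot theorem~\cite{Tuc60}, this gives a skew-symmetric matrix $A_i$ such that $A_i[Z]$ is nonsingular exactly when $Z\sd\{a\}$ is $i$-feasible. After scaling, $A_i(a,b)=1$ for all $b\in W$. Put
\[
\theta_i(b,c,d):=A_i(b,c)+A_i(c,d)+A_i(d,b).
\]
For $b,c,d\in W$ we have $\theta_i(a,b,c)=A_i(b,c)$ and $\theta_i(b,c,d)=\pm\Pf A_i[\{a,b,c,d\}]$. So a triple has colour $i$ exactly when $\theta_i$ is nonzero on it. Moreover,
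\begin{equation}\label{cocycle}
\theta_i(b,c,d)-\theta_i(b,c,e)+\theta_i(b,d,e)-\theta_i(c,d,e)=0.
\end{equation}
This gives the \emph{four-point rule}: if colours $1$ and $2$ both occur among the triples of a $4$-set, then each occurs twice.

\paragraph{There is no module.} Call $U\subsetneq W$ a \emph{module} if $|U|\geq2$ and, for $i=1,2$ and $v\in W\setminus U$, the entry $A_i(u,v)$ is the same for all $u\in U$. The block of $A_i$ between $U$ and $W\setminus U$ then has rank at most one. So the terms of $\Pf A_i[W]$ with two or more entries from that block cancel, and for any $u\in U$,
\[
\pm\Pf A_i[W]=\begin{cases}\Pf A_i[U]\cdot\Pf A_i[W\setminus U]&\text{if $|U|$ is even,}\\ \Pf A_i[U+a]\cdot\Pf A_i[(W\setminus U)+u]&\text{if $|U|$ is odd.}\end{cases}
\]
Hence $U+a$ and $S\setminus U$ are feasible, or $U$ and $(S\setminus U)+u$ are. In both cases we have two feasible sets smaller than $S$ whose sizes add up to $|S|+1$. One of these sizes is $3$ modulo $4$, a contradiction. So there is no module.

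\paragraph{There is a pentagon.} A \emph{pentagon} is a sequence $(q_j:j\in\Z_5)$ in $S$ with $[q_{j-1}q_jq_{j+1}]=1$ and $[q_{j-2}q_jq_{j+2}]=2$ for all $j$. Colour each pair $bc$ of $W$ with $[abc]$. If $bc$ has colour $2$ while $bv$ and $cv$ do not, then $\theta_2(b,c,v)\neq0$, so $\theta_1(b,c,v)=0$ and $A_1(b,v)=A_1(c,v)$. Thus no triangle of $W$ has three different colours, and a component of colour $2$ other than $W$ would be a module. (It is not a single vertex, as $A_2[W]$ is nonsingular.) So colour $2$ forms a connected spanning graph, and so does colour $1$.

By Gallai's theorem on colourings with no three-coloured triangle~\cite{Gal67}, $W$ splits into at least two parts, with a single colour between any two parts and at most two such colours in total. These colours must be $1$ and $2$. One vertex from each part gives a complete graph coloured with $1$ and $2$ in which both colours are connected. Such a graph has an induced path $b,c,d,e$ in colour $1$~\cite{Sei74}. Evaluating $\theta_1,\theta_2$ shows that $(b,c,a,d,e)$ is a pentagon.

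\paragraph{Clones.} Write an arbitrary pentagon as $Q=(0,1,2,3,4)$. Its triples of colour $1$ are $012$, $123$, $234$, $034$, $014$. The maps $j\mapsto\pm j+h$ preserve the colours, and $j\mapsto2j$ swaps them. The pairing rule for $012$ and $034$ must use the pairs $12$ and $34$, so $Q$ is $1$-feasible. By symmetry $Q$ is feasible.

Call $x\in S\setminus Q$ a \emph{clone of $j$} if putting $x$ in position $j$ gives a pentagon. We claim that every $x$ is a clone. Apply the pairing rule in colour $1$ to $\{x\}$ and $Q$. We may assume that $x$ is paired with $0$. Each other pair forms a triple of colour $1$ with $0$ and with $x$. So these pairs are $12$ and $34$, and $[x12]=[x34]=1$. The four-point rule for $x124$ and $x134$ leaves two cases.
\begin{itemize}
\item $[x14]=1$ and $[x13]=[x24]=2$. The rule for $x234$ gives $[x23]=2$, so $x$ is a clone of $0$.
\item $[x14]=2$ and $[x13]=[x24]=1$. By the rule for $x014$ and the symmetry $j\mapsto-j$, we may assume $[x01]=2$ and $[x04]=1$. The rule for $x012$ gives $[x02]=2$, so $x$ is a clone of $3$.
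\end{itemize}

Next, let $x$ be a clone of $0$, and let $y\neq x$ be a clone of $j\neq0$. We claim that $y$ is still a clone of $j$ in the pentagon $Q':=(x,1,2,3,4)$. By symmetry let $j=1$. Then $[y02]=[y23]=1$ and $[y24]=[y34]=2$, so in $Q'$ the element $y$ is not a clone of $x$, $2$, or $3$. Suppose it is a clone of $4$, so that $[xy1]=1$ and $[xy2]=2$. Apply the pairing rule in colour $2$ to $\{x,y,2\}$ and $Q$, and let $c$ be the partner of $x$.
\begin{itemize}
\item If $c\in\{0,3\}$, then $[y2c]=2$, which is false.
\item If $c=1$, then $\{x,0,2,3,4\}$ is $2$-feasible, and the pair $34$ violates \eqref{pairs}.
\item If $c=4$, then $\{x,0,1,2,3\}$ is $2$-feasible, and the pair $12$ violates \eqref{pairs}.
\item If $c=y$, then the other pairs form triples of colour $2$ with $2$, so they are $03$ and $14$. Then $\{x,y,1,2,4\}$ is $2$-feasible, and the pair $x1$ violates \eqref{pairs}.
\end{itemize}
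This proves the claim.

\paragraph{The finale.} Replacing one element at a time, we see that $S$ has a partition $U_0,\dots,U_4$ in which every transversal is a pentagon. We may assume $a\in U_0$. On a pentagon, \eqref{cocycle} shows that $\theta_1(q_{j-1},q_j,q_{j+1})$ does not depend on $j$. So this value is unchanged when one element is replaced, and the same goes for $\theta_2(q_{j-2},q_j,q_{j+2})$. Hence on triples from three different classes, $\theta_i$ depends only on the classes.

Let $u,u'\in U_j$. By \eqref{cocycle}, $\theta_i(u,u',v)=\theta_i(u,u',w)$ whenever $v,w$ lie in two different classes other than $U_j$, and therefore for all $v,w\notin U_j$. By \eqref{cocycle} again, $\theta_i(u,v,w)=\theta_i(u',v,w)$ for all $v,w\notin U_j$. Recall that $A_i(u,v)=\theta_i(a,u,v)$. If $|U_j|\geq2$ for some $j\neq0$, then $U_j$ is a module. Otherwise the $4$-set $S\setminus U_0$ is a module. This contradiction proves the lemma.\qed

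\begin{proof}[Proof of Corollary~\ref{three}]
Let $C$ be the cut. Each shore is connected by (F4). It is also non-bipartite, since otherwise every edge of $C$ would end in its larger colour class, and $C$ would be tight by (F6). Fix $e\in C$. At each end of $e$, take an odd closed walk inside the shore, with weights $-1,+1,\dots,-1$. Adding $2e$ gives an integral vector $x$ of degree $0$ with $x(C)=2$. By (F2) and (F3), $x\in L(G)$. If no perfect matching had three edges in $C$, then Lemma~\ref{congruence} would give $x(C)\equiv\deg(x)\pmod4$, which is false.
\end{proof}

\section{Ingredients for the Ray Theorem}\label{sec:ingredients}

In this section, $G$ is matching-covered with $n\geq4$, and $F$ is a \emph{full} face of $P(G)$. This means that every edge lies in a perfect matching of $F$. For an odd set $X$ and a regular vector $x$, define the \emph{slack}
\[
s_X(x):=\tfrac12\big(x(\delta(X))-\deg(x)\big).
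\]
It is an integer when $x$ is integral. Call $X$ \emph{$F$-tight} if $s_X$ vanishes on $F$. By (F1), these equations cut $F$ out of $P(G)$. If $X$ is $F$-tight, then $G/\bar X$ is matching-covered, so $G[X]$ is connected by (F4). Decompositions along such cuts are standard; see \cite{LM24,AS25}, and \cite{ZL26} for a recent use of the resulting tree.

\begin{custom}\label{uncross}
{\bf Uncrossing and splicing.} Let $X,Y,D$ be $F$-tight.

{\bf (1)} If $|X\cap Y|$ is odd, then $X\cap Y$ and $X\cup Y$ are $F$-tight, no edge joins $X\setminus Y$ to $Y\setminus X$, and
\[
\delta(X)+\delta(Y)=\delta(X\cap Y)+\delta(X\cup Y).
\]
This follows by evaluating the usual submodular identity for cuts at a relative interior point of $F$. If $|X\cap Y|$ is even, we apply it to $X$ and $\bar Y$. Then $X\setminus Y$ and $Y\setminus X$ are $F$-tight, their cuts add up to $\delta(X)+\delta(Y)$, and no edge joins $X\cap Y$ to $\overline{X\cup Y}$.

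{\bf (2)} Suppose $X\cap Y=\emptyset$, and let $e$ join $X$ to $Y$. If $|X\cap D|$ and $|Y\cap D|$ are odd, then both ends of $e$ lie in $D$. If both numbers are even, then both ends lie outside $D$. For the first statement, part (1) for $D\cup X$ and $Y$ shows that the end in $Y$ lies in $D$, and the other end is symmetric. For the second, pass to $\bar D$.

{\bf (3)} If two perfect matchings meet $\delta(X)$ in the same single edge, we may \emph{splice} them by exchanging their edges inside $X$. Their sum is unchanged, so the new matchings lie in every face that contains the old ones.

{\bf (4)} By part (1), each equation $s_D=0$ splits into one equation for $G/X$ and one for $G/\bar X$, once $s_X=0$. Hence $F$ restricts to full faces of $P(G/X)$ and $P(G/\bar X)$. A perfect matching with $s_X=0$ lies in $F$ exactly when its two restrictions lie in these faces.
\end{custom}

\begin{custom}\label{trees}
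{\bf Trees and pieces.} An \emph{$F$-tree} is a tree $T$ with leaf set $V$ whose other vertices, called \emph{nodes}, have degree at least $4$, and each of whose edges, called \emph{links}, splits $V$ into two $F$-tight sets. We identify a link with its cut. A link between two nodes is \emph{inner}. The \emph{ports} of a node $N$ are the subsets of $V$ lying in the components of $T-N$, so they correspond to the links at $N$. Contracting every port gives the \emph{piece} $G_N$, which has $n_N$ vertices. Since $\sum_N(n_N-2)=n-2$, there are fewer than $n/2$ nodes, and $\sum_Nn_N\leq2n$. We write $x|_N$ for the restriction of $x$ to $E(G_N)$.

For an $F$-tight set $D$, let $D_N$ be the union of the ports of $N$ that meet $D$ in an odd number of vertices. Then $D_N$ is $F$-tight, and
\begin{equation}\label{projection}
\delta(D)=\sum_N\delta(D_N)-\sum_{C\text{ inner}}C.
\end{equation}
This is trivial if there is one node. Otherwise take an inner link, and let $X$ be its shore with $|D\cap X|$ odd. Then $\delta(D)=\delta(D\cap X)+\delta(D\cup X)-\delta(X)$, and we apply induction in the two contractions.

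Call $T$ \emph{maximal} if no node can be split in two to give another $F$-tree. Then each $D_N$ is a port or the complement of a port. We say that $N$ \emph{points} to this port, or to its link, with respect to $D$. By \eqref{projection}, the perfect matchings of $F$ are then those that meet every link once. So every perfect matching of a piece extends to one in $F$, and each piece is a brick or a brace. We use the same names for the nodes. If there are $\ell$ bricks, then (F2) and (F6) give
\begin{equation}\label{dimension}
\dim\lin(F)=\sum_N\dim\lin(P(G_N))-\sum_{C\text{ inner}}|C|=m-n+2-\ell.
\end{equation}
\end{custom}

\begin{custom}\label{slack}
{\bf Slack vectors.} Fix a maximal $F$-tree $T$. For $x\in\lin(P(G))$, let $\sigma(x)$ be the vector of slacks on the links. The kernel of $\sigma$ is $\lin(F)$. Each vector $\sigma(x)$ is \emph{balanced}: it vanishes on the links at the leaves, and at each brace it has the same sum on the two colour classes. If $G$ is a brick, then every balanced vector is of the form $\sigma(x)$. Indeed, rooting $T$ at a brick shows that the brace equations are independent. So the balanced vectors form a space of dimension $\ell-1$, as does the image of $\sigma$ by \eqref{dimension}.

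By \eqref{projection}, $s_D(x)$ is a function of $z=\sigma(x)$, namely $s_D(z):=\sum_Nz_{p(N)}-\sum_Cz_C$, where $p(N)$ is the link to which $N$ points. We identify a path $\pi$ between two nodes with its incidence vector on the links. Then
\begin{equation}\label{off}
s_D(\pi)=1-\#\{\text{nodes of $\pi$ that point to a link off $\pi$}\}.
\end{equation}
Let $K:=\sigma(\cone(P(G)))$. By (F1), $K$ consists of the vectors $z$ in the image of $\sigma$ with $s_D(z)\geq0$ for all $F$-tight $D$. It is a pointed cone, and its faces correspond to the faces of $P(G)$ that contain $F$. Its extreme half-lines correspond to the faces that have $F$ as a facet.
\end{custom}

\begin{custom}\label{rays}
{\bf Rays.} \emph{Each extreme half-line of $K$ is generated by a path $\pi$ between two bricks of $T$. We have $s_D(\pi)\in\{0,1\}$ for all $F$-tight $D$, and no three pairwise disjoint such sets have slack $1$.} We call these paths \emph{rays}.

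Let $F'$ be the corresponding face. Take a maximal $F'$-tree $T'$, and split nodes to obtain a maximal $F$-tree $T''$. A new link is a separating cut of its piece, so by (F6) no brace is split. If a brick is split into a subtree, then the end nodes of that subtree are bricks, again by (F6). By \eqref{dimension}, $T''$ has just one more brick than $T'$. Hence exactly one brick $H$ of $T'$ is split, and it becomes a path $\pi''$ with bricks at the ends and braces in between.

No link of $\pi''$ is $F'$-tight, and all other links of $T''$ are. So by the brace equations, some $x\in\cone(F')$ has slack vector $\pi''$ in $T''$. By \eqref{off}, $s_D(x)\in\{0,1\}$ for all $F$-tight $D$. Suppose $s_D(x)=1$. Then every node of $\pi''$ points along $\pi''$, so its ports off $\pi''$ all meet $D$ with the same parity. An interior node has an even number of such ports, and $|D|$ is odd. So this parity is odd at exactly one of the two end nodes. Fix, at each end node, an edge of $G$ between two of its ports off $\pi''$. By \ref{uncross}(2), $D$ contains one of these edges and avoids the other. Thus there are two vertices that are separated by every $D$ with $s_D(x)=1$.

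This rules out three disjoint such sets. It also shows that in $T$, the vector $\sigma(x)$ is a $0,1$ vector supported on a path. Suppose a link of slack $0$ had links of slack $1$ on both sides. Splicing a perfect matching of $F'\setminus F$ with one of $F$ at that link would give a point of $F'$ whose slack vector is not a multiple of $\sigma(x)$. So $\sigma(x)$ is itself a path. As it is balanced, its ends are bricks, and at a brace it uses links of opposite colours.
\end{custom}

\begin{custom}\label{basic}
{\bf Basic faces.} Call $F$ \emph{basic} if, in some maximal $F$-tree, every piece is BvN or a Petersen brick. Note that if $\delta(D)$ is a separating cut of a piece of any maximal $F$-tree, then $F\cap\{s_D=0\}$ is full, by splicing. So the pieces of a minimal full face have no separating cuts, and such a face is basic by (F6).

If one maximal $F$-tree $T$ shows that $F$ is basic, then they all do. For suppose another one has a piece that is neither BvN nor a Petersen brick. By (F6) and Corollary~\ref{three}, this piece has a separating cut $\delta(D)$ with $s_D(M)=1$ for some perfect matching $M\in F$. Apply \eqref{projection} to $T$ and the full face $F\cap\{s_D=0\}$. We get $s_D(M)=\sum_Ns_{D_N}(M)$, where each $\delta(D_N)$ is trivial or separating in $G_N$. A BvN piece contributes $0$. In a Petersen brick, the shores of a separating cut are non-bipartite, so they span $5$-cycles, and $M$ meets the cut once or five times. Hence $s_D(M)$ is even, a contradiction.

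\emph{If $F$ is an inclusion-wise maximal basic face, then every ray equals $\sigma(M)$ for some perfect matching $M$.} Indeed, in the notation of \ref{rays}, the pieces of $T'$ other than $G_H$ are pieces of $T''$, so they are BvN or Petersen bricks. Since $F'$ is not basic, $G_H$ is not a Petersen brick. By Corollary~\ref{three}, some perfect matching of $G_H$ meets a link of $\pi''$ three times, and we extend it to $M\in F'$.
\end{custom}

\begin{custom}\label{hanging}
{\bf Hanging sets and the weight of a ray.} A ray may run through many nodes only because of our choice of $T$. We define a weight that ignores such nodes.

The \emph{branches} of a ray $\pi$ are those ports of its nodes whose links are off $\pi$. They partition $V$. An interior node has an even number of branches, and an end node has an odd number. Let $D$ be $F$-tight with $s_D(\pi)=0$. By \eqref{off}, exactly one node $A$ of $\pi$ points to a branch. Call $D$ \emph{hanging} if $D_A$ is that branch, and call $A$ its \emph{anchor}. Thus one of $D,\bar D$ is hanging.

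Let $D$ be hanging. At a node $N\neq A$ of $\pi$, all branches meet $D$ with the same parity. We say that $D$ \emph{covers} $N$ if this parity is odd. The ports of $A$ along $\pi$ meet $D$ evenly, and each interior node other than $A$ contributes an even number of vertices to $D$. It follows that no end node is covered. It also follows that $N\neq A$ is covered exactly when it points along $\pi$ away from $A$.

Each branch is hanging. For each ray $\pi$, fix a partition of $V$ into as few hanging unions of branches as possible, and call its members the \emph{parts} of $\pi$. A node of $\pi$ is \emph{bare} if no part covers it. The end nodes are bare, the branches of a bare node lie in different parts, and the anchor of every part is bare. Hence the number of parts is at most the \emph{weight}
\[
w(\pi):=\sum_{N\text{ bare on }\pi}n_N.
\]
\end{custom}

\begin{custom}\label{bare}
{\bf Covering a bare node.} \emph{Suppose a hanging set $D$ covers a bare node $N$ of $\pi$, and let $X$ be the port to which $N$ points. Then $n_N=4$, and there is an $F$-tight set $D'$ with $D'\cap X=D\cap X$ with respect to which $N$ points to a branch.}

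Let $D^*$ be the union of the parts that meet $D$ oddly. Uncrossing $D$ with one part at a time shows that $D^*$ is $F$-tight and $s_{D^*}(\pi)=0$. By the choice of the partition, $D^*$ or its complement is a single part. Let $N_0$ be the end node of $\pi$ on the side of $X$. It is not the anchor of $D$, so its branches meet $D$ evenly. By (F4), for any given part, some edge $e_0$ joins two branches of $N_0$ outside that part. By \ref{uncross}(2), $e_0$ lies outside $D$, so it does not join two parts in $D^*$. Hence the complement of $D^*$ is not a single part, and $D^*$ is one.

By \ref{uncross}(2), every edge between two branches of $N$ lies inside $D$, and so it has an end in $D^*$. By (F4), these edges contain a perfect matching of the branches of $N$. As only one of these branches lies in $D^*$, there are exactly two of them, say $X_1\subseteq D^*$ and $X_2$. Thus $n_N=4$.

Let $Y$ be the part containing $X_2$. Then $|D\cap Y|$ is even, so $D':=D\setminus Y$ and $Y\setminus D$ are $F$-tight. The anchor of $Y$ is $N$, so $Y\cap X$ is the union of all branches of some interior nodes. None of these is the anchor of $D$. Hence $|Y\cap X|$ and $|D\cap Y\cap X|$ are even, as is $|D\cap X|$. Two applications of \ref{uncross}(1) show that $X\setminus(D\sd Y)$ is $F$-tight, and therefore connected. It contains $e_0$, which lies outside $D\cup Y$, and no edge joins $D\cap Y$ to $\overline{D\cup Y}$. So $X$ avoids $D\cap Y$, that is, $D'\cap X=D\cap X$. Finally, $D'$ meets $X_1$ oddly and meets $X_2$ and $X$ evenly, so $D'_N=X_1$.
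\end{custom}

\section{Proof of the Ray Theorem}\label{sec:ray}

\begin{theorem}[Ray Theorem]\label{ray}
Let $G$ be a brick and $F$ a full face of $P(G)$. There are a maximal $F$-tree and a set $R$ of rays, whose pairs of ends form a spanning tree on the brick nodes, such that for every integral regular $x$ of degree $0$,
\[
\sigma(x)=\sum_{\pi\in R}\alpha_\pi\pi\quad\text{with}\quad\alpha\in\Z^R\quad\text{and}\quad\sum_{\pi\in R}|\alpha_\pi|\,w(\pi)\leq18\,n\,\|x\|.
\]
\end{theorem}

Root all trees at a fixed vertex $v_0$. The \emph{top link} of a node is the one towards $v_0$. Let $E_N$ be the set of edges of $G_N$ that are not in the top link of $N$. The sets $E_N$ are pairwise disjoint. A path \emph{turns} at $N$ if it uses two links at $N$ and neither is the top link. This can happen only at its highest node. A path is \emph{good} if it does not turn at a brick. The proof has four stages.

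\paragraph{Choosing the tree.} We claim that for every matching-covered $G$ with $n\geq4$, every full face $F$, and every root $v_0$, there is a maximal $F$-tree whose good rays span $\lin(K)$.

We use induction on $n$. Given a nontrivial $F$-tight set $X\not\ni v_0$, we can \emph{divide at $X$}. This means that we apply induction to $G/X$ with root $v_0$, and to $G/\bar X$ with the contracted vertex as root, and join the two trees. The face $K\cap\{s_X=0\}$ is the product of the two smaller cones, so its linear hull is spanned by good rays. If $G$ has a tight cut, dividing there proves the claim.

Otherwise take any maximal $F$-tree $T$. We may assume that it has an inner link, so $G$ is a brick and $\ell\geq2$. Let $N$ be the node adjacent to $v_0$.

Suppose $N$ is a brace. Replace the subtree of each nontrivial port $X$ of $N$ by the tree that induction gives for $G/\bar X$. A ray through $N$ turns at $N$, so it is good. Every other ray is a ray of one of the smaller graphs, and so it is spanned by good rays.

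Suppose $N$ is a brick. We first show that some ray ends at $N$. Every integral vector $z\in\lin(K)$ is an integer combination of rays. This follows by induction over the faces $K'$ of $K$: if $s_D$ defines a facet of $K'$ and $z\in\lin(K')$, choose a ray $\pi\in K'$ with $s_D(\pi)=1$ and pass to $z-s_D(z)\pi$. Now put signs on the path from $N$ to a nearest other brick so that it becomes balanced. This vector lies in $\lin(K)$ by \ref{slack}, and its entries at $N$ have an odd sum. So some ray $\pi$ uses exactly one link at $N$. Let $X_0$ be the corresponding port.

Let $Y\not\ni v_0$ be $F$-tight with $s_Y(\pi)=1$. By \eqref{off}, $N$ points to $X_0$. As $\{v_0\}$ is a port of $N$, we get $Y_N=X_0$. So $|Y\cap X_0|$ is odd, and uncrossing gives $s_{Y\cap X_0}(\pi)=1$, because no slack exceeds $1$. Since $\bar X_0$ also has slack $1$, no two such sets $Y$ are disjoint, by \ref{rays}. The slacks of $\pi$ depend only on its face of $P(G)$. Hence the ray of that face does not turn in \emph{any} maximal $F$-tree. Choose $X\not\ni v_0$ such that $s_X$ defines a facet of $K$ not containing $\pi$, and divide at $X$. The good rays in the facet, together with this ray, span $\lin(K)$. The claim follows, and we fix such a tree from now on.

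\paragraph{Exchanging halves.} Let $N$ be an interior node of a good ray $\pi$. Cut $\pi$ at $N$ into a \emph{first half} $\pi'$ and a \emph{second half} $\pi''$. If $N$ is a brick, the first half is the one using the top link. If $N$ is a brace, it is the one using a fixed colour class. Call two good rays \emph{alike at $N$} if $N$ is interior and bare on both and, in case $n_N=4$, they use the same two links at $N$. There are at most four classes of alike rays at each node.

\emph{If $\pi$ and $\tau$ are alike at $N$, then $\gamma:=\pi'+\tau''$ is a good path that lies in $K$.} Clearly $\gamma$ is a good balanced path, so by \ref{slack} we need only check its slacks. Suppose $s_D(\gamma)<0$. By \eqref{off}, at least two nodes point off $\gamma$. Apart from $N$, each half contains at most one of them, since $s_D(\pi),s_D(\tau)\geq0$. By the symmetry between the halves, we may assume that a node $A\neq N$ of $\tau''$ points off $\gamma$ and that $N$ does not point along $\tau''$.

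Then $A$ is the only node pointing off $\tau$, so $N$ points along $\tau'$. After complementing $D$ if necessary, $D$ is hanging for $\tau$ and covers $N$. By \ref{bare}, $n_N=4$, so $\pi'$ and $\tau'$ use the same link at $N$. Thus $N$ does not point off $\gamma$, and some node $A'\neq N$ of $\pi'$ does. The set $D'$ from \ref{bare} agrees with $D$ on the port of $N$ towards $A'$. So with respect to $D'$, both $A'$ and $N$ point off $\pi$. This gives $s_{D'}(\pi)<0$, a contradiction.

\paragraph{Choosing the rays.} Give the links distinct powers of $2$ as lengths. Let $R$ be a basis of $\lin(K)$ that consists of good rays and has minimum total length. No member of $R$ is spanned by shorter good rays.

Consider the members of $R$ in one class of alike rays at a node $N$. Let $\tau_1'$ be the shortest of their first halves, and $\tau_2''$ the shortest of their second halves. Each such member $\pi$ satisfies
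\[
\pi=(\pi'+\tau_2'')+(\tau_1'+\pi'')-(\tau_1'+\tau_2'').
\]
The three paths on the right lie in $K$. So each is a non-negative combination of rays, which are subpaths of it and hence good. If $\pi'\neq\tau_1'$ and $\pi''\neq\tau_2''$, then all these rays are shorter than $\pi$, which is impossible. Therefore
\begin{equation}\label{centres}
\text{in each class, every member of $R$ has an end at one of two fixed bricks.}
\end{equation}

\paragraph{The finale.} For a balanced vector $z$ and a brick $N$, let $y_N(z)$ be the entry of $z$ on the top link of $N$ minus the sum of its entries on the other links at $N$. Working upwards from the leaves and using the brace equations, we see that the entry of $z$ on any link is a sum of the $y_N(z)$ over the bricks below it, with signs that do not depend on $z$. So the numbers $y_N(z)$ determine $z$, and the link at $v_0$ gives an identity $\sum_N\varepsilon_Ny_N(z)=0$ with $\varepsilon_N=\pm1$. Put $\partial z:=(\varepsilon_Ny_N(z))_N$.

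For a good ray $\pi$, the number $y_N(\pi)$ is $\pm1$ at its two ends and $0$ at all other bricks. So $\partial\pi$ is the difference of the unit vectors of its ends. The $\ell-1$ members of $R$ are linearly independent, so they form a spanning tree on the $\ell$ bricks.

Consider a path in this spanning tree. A node $N$ is an end of at most two of its rays. By \eqref{centres}, $N$ is interior and bare on at most $16$ of them. So the weights along the path add up to at most $18\sum_Nn_N\leq36n$.

Now let $x$ be integral and regular of degree $0$. Then $y_N(\sigma(x))=-x(E_N)$. So $\partial\sigma(x)$ is an integral vector with sum $0$ and norm at most $\|x\|$. It is therefore a sum of at most $\|x\|/2$ differences of two unit vectors. Each of these is a signed sum of the vectors $\partial\pi$ along a path of the spanning tree. As $\partial$ is injective, the theorem follows.\qed

\section{Proof of the Main Theorem}\label{sec:main}

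We first merge bases along a tree, and then realize the rays by perfect matchings that are close to the merged basis. Item \ref{merge} is the merger operation of \cite[\S6.3.1]{LM24} and \cite[3.1]{AS25}, carried out on all links at once.

\begin{custom}\label{merge}
{\bf Merging.} Let $T$ be a maximal $F$-tree. For each node $N$, let $B_N$ be a basis of $\lin(P(G_N))$ that consists of perfect matchings. For each edge $e$ of $G_N$, fix $h_N(e)\in B_N$ containing $e$. Extend a perfect matching $b$ of $G_N$ by working outwards from $N$: on entering a node $N'$ through a link that the matching meets in $e$, use $h_{N'}(e)$. Call the result $\ext_N(b)$. The matching $M_e:=\ext_N(h_N(e))$ is the same for all $N$ with $e\in E(G_N)$. The map $\ext_N$ extends linearly to $\lin(P(G_N))$ by
\begin{equation}\label{extension}
\ext_N(u)=u+\sum_{\text{ports $X$ of $N$}}\ \sum_{e\in\delta(X)}u_e\,\big(M_e\cap E(G[X])\big).
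\end{equation}
Put $\Phi_C(z):=\sum_{e\in C}z_eM_e$. For $z\in\lin(F)$,
\begin{equation}\label{merger}
z=\sum_N\ext_N(z|_N)-\sum_{C\text{ inner}}\Phi_C(z).
\end{equation}
To check this, restrict both sides to a piece $G_{N_0}$. The term of each node $N\neq N_0$ cancels the term of its link towards $N_0$.

Let $B_F:=\bigcup_N\ext_N(B_N)$. For each inner link $C$, the $|C|$ matchings $M_e$ with $e\in C$ arise at both of its ends. Adding the nodes one at a time gives $|B_F|\leq\sum_N|B_N|-\sum_{C\text{ inner}}|C|$. By \eqref{dimension} and \eqref{merger}, $B_F$ is a basis of $\lin(F)$. If each $z|_N$ has integer coefficients in $B_N$, then $z$ has integer coefficients in $B_F$.
\end{custom}

\begin{custom}\label{pieces}
{\bf Bases of the pieces.} Suppose now that $F$ is basic. In each piece, keep one edge from each parallel class. For this simple graph take the basis of Lemma~\ref{bvn}, or the six perfect matchings if it is the Petersen graph, and choose $h_N(e)$ for the kept edges. For each further edge $e'$ parallel to a kept edge $e$, add $h_N(e'):=h_N(e)-e+e'$ to the basis. The resulting basis $B_N$ satisfies $\|u\|_{B_N}=O(\|u\|)$, and $h_N(e)-h_N(e')=e-e'$ for all parallel edges $e,e'$. In a BvN piece, integral regular vectors have integer coefficients.

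In the Petersen graph, each edge lies in two perfect matchings, and any two perfect matchings share exactly one edge. So we can choose $h_N$ to avoid one of the six, say $b_N^*$. For an integral regular vector, any two of the six coefficients have an integer sum. Hence the coefficient of $b_N^*$ lies in $\frac12\Z$, and if it is an integer then so are all coefficients. Deleting a vertex and its neighbours leaves a hexagon. A direct check shows that the difference of the two perfect matchings of this hexagon has all six coefficients equal to $\pm\frac12$.
\end{custom}

\begin{custom}\label{local}
{\bf Local terms.} For a node $N$ with top link $C$, put $t_N(u):=\ext_N(u)-\Phi_C(u)$. Then \eqref{merger} becomes
\begin{equation}\label{rooted}
z=\Phi_{\delta(v_0)}(z)+\sum_Nt_N(z|_N).
\end{equation}
If $b\in B_N$, then $\|t_N(b)\|_{B_F}\leq2$. If $b=h_N(e)$ meets $C$ in $e'$, then $t_N(b)=M_e-M_{e'}$. Moreover,
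\begin{equation}\label{cheap}
\|t_N(u)\|_{B_F}=O\big(\|u|_{E_N}\|\big)\qquad\text{for every regular $u$ of degree $0$ on $G_N$.}
\end{equation}
Indeed, $t_N(e-e')=0$ for parallel edges $e,e'\in C$, so we may assume that $u$ uses only one edge of each parallel class in $C$. The degree equations then give $\|u\|\leq3\|u|_{E_N}\|$, and \eqref{cheap} follows.
\end{custom}

\begin{custom}\label{realize}
{\bf Realizing a ray.} \emph{Let $F$ be a maximal basic face and $\pi$ a ray. There are a perfect matching $M_\pi$ with $\sigma(M_\pi)=\pi$, and matchings $b_N^\pi\in B_N$ for all nodes $N$, such that
\begin{equation}\label{cost}
\sum_N\big\|(M_\pi-b_N^\pi)|_{E_N}\big\|+\Big\|\sum_Nt_N(b_N^\pi)\Big\|_{B_F}=O(w(\pi)).
\end{equation}
Moreover, inside each branch $X$ of $\pi$, the matching $M_\pi$ agrees with $M_f$, where $f$ is its edge in $\delta(X)$.}

By \ref{basic}, there is a perfect matching $M$ with $\sigma(M)=\pi$. For each part $Y$, let $e_Y$ be the edge of $M$ in $\delta(Y)$, and replace $M$ inside $Y$ by $M_{e_Y}$. Call the result $M_\pi$. By \ref{uncross}(3), $\sigma(M_\pi)$ is a multiple of $\pi$. The union of the branches at an end node has slack $1$ on $\pi$. By uncrossing, so does the union of the parts anchored at that node. The edges between different parts have not changed, so $\sigma(M_\pi)=\pi$.

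Say that a node \emph{belongs} to a part $Y$ if it is covered by $Y$ or lies in the subtree of a branch in $Y$. For such a node put $b_N^\pi:=M_{e_Y}|_N$. The remaining nodes are the bare ones. For them put $b_N^\pi:=h_N(e)$, where $e$ is any edge of the top link, so that $t_N(b_N^\pi)=0$.

Consider the first sum in \eqref{cost}. A bare node contributes $O(n_N)$, and a node off $\pi$ contributes nothing. At a covered node, $M_\pi$ and $b_N^\pi$ differ only on edges that join its two ports along $\pi$. These edges lie in $E_N$ only if $\pi$ turns at $N$. So the covered nodes contribute at most $4$ in total.

For the second term, it suffices to show that the nodes belonging to one part $Y$ contribute $O(1)$ together. Write $e:=e_Y$, and let $e(C)$ be the edge of $M_e$ in a link $C$. The nodes whose pieces contain $e$ form a path $\Lambda$. It meets $\pi$, because $e$ joins two different branches. We have $M_e|_N=h_N(e)$ for $N\in\Lambda$. For other $N$, we have $M_e|_N=h_N(e(C))$, where $C$ is the link of $N$ towards $\Lambda$.

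In particular, a node $N$ off $\pi$ has $M_e|_N=h_N(e(C))$, where $C$ is its link towards $\pi$. This proves the last assertion of the statement. It also gives $t_N(b_N^\pi)=0$ for the nodes of $Y$ off $\pi$, except for those on the path from $\pi$ to $v_0$. These lie in the subtree of one branch, and their terms telescope to a difference of two members of $B_F$.

It remains to treat the nodes covered by $Y$. Delete from $\pi$ its ends, its highest node, the anchor of $Y$, and the ends of $\Lambda\cap\pi$. The deleted nodes contribute $O(1)$, and at most five intervals remain. For a node $N$ in an interval, let $C^-$ and $C^+$ be its links on $\pi$ towards and away from the anchor. If $Y$ covers $N$, then
\[
t_N(b_N^\pi)=\eta\,\big(M_{e(C^+)}-M_{e(C^-)}\big),
\]
where $\eta\in\{0,\pm1\}$ depends only on the interval. Let $X^-\subset X^+$ be the shores of $C^-,C^+$ on the side of the anchor. Both meet $Y$ oddly, so $Y\cap X^-$ and $Y\cap X^+$ are $F$-tight, and
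\[
\delta(Y\cap X^+)-\delta(Y\cap X^-)=\begin{cases}C^+-C^-&\text{if $Y$ covers $N$,}\\0&\text{otherwise.}\end{cases}
\]
The first case is \ref{uncross}(1) for $X^-$ and $Y\cap X^+$. Hence the sum of $C^+-C^-$ over the nodes of the interval covered by $Y$ telescopes to a difference of the cuts of two $F$-tight sets. Apply the linear map $z\mapsto\sum_{f\in M_e}z_fM_f$ to this identity. As $M_e$ meets each such cut once, the interval contributes at most $2$ in norm. This proves \eqref{cost}.
\end{custom}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with the upper bound.

\paragraph{Tight cuts.} For BvN graphs and Petersen bricks, the bound holds by Lemma~\ref{bvn} and \ref{pieces}. Suppose it holds for all bricks and braces with a constant $c_0$. For any other $G$, apply \ref{merge} with $F=P(G)$ and these bases of the pieces. If $x\in L(G)$, then $x|_N\in L(G_N)$ for all $N$, so $B_F$ is a lattice basis. By \eqref{merger},
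\[
\|x\|_{B_F}\leq\sum_Nc_0n_N\|x\|+\tfrac n2\|x\|\leq(2c_0+1)\,n\,\|x\|.
\]
So we may assume that $G$ is a brick that is neither BvN nor a Petersen brick.

\paragraph{Subtracting the rays.} Let $F$ be a maximal basic face. Then $F\neq P(G)$, so $\ell\geq2$. Take the tree and the set $R$ from Theorem~\ref{ray}, the basis $B_F$ from \ref{merge} and \ref{pieces}, and the matchings $M_\pi$ from \ref{realize}.

Let $x$ be integral and regular. Subtracting $\deg(x)M_e$ for some edge $e$ at most doubles $\|x\|$, so we may assume $\deg(x)=0$. With $\alpha$ as in Theorem~\ref{ray}, the vector
\[
x':=x-\sum_{\pi\in R}\alpha_\pi M_\pi
\]
is integral and lies in $\lin(F)$. For each node $N$, the vector $u_N:=x'|_N+\sum_\pi\alpha_\pi b_N^\pi$ is regular of degree $0$ on $G_N$. On $E_N$ it equals $x-\sum_\pi\alpha_\pi(M_\pi-b_N^\pi)$. By \eqref{rooted},
\[
x'=\Phi_{\delta(v_0)}(x')+\sum_Nt_N(u_N)-\sum_{\pi\in R}\alpha_\pi\sum_Nt_N(b_N^\pi).
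\]
The first term has $B_F$-norm at most $\|x\|+\sum_\pi|\alpha_\pi|$. As the sets $E_N$ are disjoint, \eqref{cheap} and \eqref{cost} give
\begin{equation}\label{bound}
\|x'\|_{B_F}=O\Big(\|x\|+\sum_{\pi\in R}|\alpha_\pi|\,w(\pi)\Big)=O(n\|x\|).
\end{equation}

\paragraph{Petersen pieces.} The coefficients of $x'$ may be half-integral. We repair this by re-matching inside each Petersen piece, a device also used in \cite[\S5]{AS25}. For each node $N$ whose piece is a Petersen brick, choose $\pi(N)\in R$ with an end at $N$. In $G_N$, the matching $M_{\pi(N)}$ joins one vertex to its three neighbours and matches the remaining hexagon. Let $g_N$ be the change caused by switching to the other matching of the hexagon. By \ref{pieces}, the coefficient of $b_N^*$ in $g_N$ is $\pm\frac12$, and $\|g_N\|_{B_N}=O(1)$. By \eqref{extension} and the last assertion of \ref{realize},
\[
M_N':=M_{\pi(N)}+\ext_N(g_N)
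\]
is a perfect matching. Let $B$ arise from $B_F\cup\{M_\pi:\pi\in R\}$ by replacing each $\ext_N(b_N^*)$ with $M_N'$. Note that $B$ contains every $M_e$.

Every member of $B_F$ other than $\ext_N(b_N^*)$ restricts to a member of $B_N-b_N^*$. So for $z\in\lin(F)$, the coefficient of $\ext_N(b_N^*)$ in $z$ equals that of $b_N^*$ in $z|_N$. For $z=x'$ it lies in $\frac12\Z$, and for $z=\ext_{N'}(g_{N'})$ with $N'\neq N$ it is zero. Hence there are integers $\beta_N$ with $\sum_N|\beta_N|\leq2\|x'\|_{B_F}$ such that all these coefficients vanish for
\[
x'':=x'-\sum_N\beta_N\big(M_N'-M_{\pi(N)}\big).
\]
By \ref{pieces} and \ref{merge}, $x''$ is an integer combination of $B_F\cap B$. By \eqref{bound}, $\|x''\|_{B_F}=O(n\|x\|)$.

Thus every integral regular $x$ is an integer combination of $B$ whose coefficients have total absolute value $O(n\|x\|)$. By \eqref{dimension}, $|B|\leq(m-n+2-\ell)+(\ell-1)=m-n+1$. By (F2), $B$ is therefore a lattice basis of $L(G)$.

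\paragraph{The lower bound.} Let $n=2k+2$ with $k\geq2$. Take a path $z_0w_1z_1\cdots w_kz_k$, add the chords $z_{j-1}z_{j+1}$ for $1\leq j<k$, and add a vertex $u$ joined to $z_0,z_k,w_1,\dots,w_k$. There is one perfect matching $A$ through $uz_0$, and one perfect matching $A'$ through $uz_k$. Every other perfect matching uses an edge $uw_i$ and exactly one chord. This chord must pass over $w_i$, and the two edges determine the matching. So the remaining perfect matchings are $P_j\ni uw_j$ and $Q_j\ni uw_{j+1}$ for $1\leq j<k$, both containing $z_{j-1}z_{j+1}$. The graph is matching-covered.

These $2k$ matchings are linearly independent: in the order $A,A',P_1,Q_1,P_2,Q_2,\dots$, each contains an edge that no later one does. As $P_j-Q_j=uw_j-uw_{j+1}+w_{j+1}z_j-w_jz_j$, we have
\[
x:=A-A'+\sum_{j=1}^{k-1}(P_j-Q_j)=(uz_0+uw_1-z_0w_1)-(uz_k+uw_k-z_kw_k).
\]
So $\|x\|=6$, while the only expression of $x$ has $2k=n-2$ coefficients equal to $\pm1$.
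\end{proof}

Finally, we derive the Covering Theorem. We set aside many copies of the basis, and use them to absorb the error made in rounding a fractional cover.

\begin{proof}[Proof of Theorem~\ref{cover}]
We use induction on $n$, and may assume that $G$ is connected. If a nontrivial odd cut has exactly $r$ edges, then both contractions are $r$-graphs. Their lists use each edge of the cut $k$ times, so they can be paired up into a list for $G$. Assume there is no such cut.

Put $\mu:=\min\{r,n\}$. Let $H$ be the underlying simple graph, which has at most $\mu n/2$ edges, and let $x$ be the vector of edge multiplicities. By (F1), $x/r\in P(H)$, so $H$ is matching-covered. It suffices to write $kx$ as a sum of perfect matchings of $H$. Let $B$ be the basis of $L(H)$ from Theorem~\ref{main}, and put $t:=\lceil cn^2\rceil$. Every perfect matching $M$ has $\|M\|_B\leq t$. Define
\[
a:=t\sum_{b\in B}b\qquad\text{and}\qquad y:=kx-a.
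\]
For a nontrivial odd cut $C$ we have $x(C)\geq r+1$, so each $b\in B$ satisfies
\[
b(C)-1\leq\min\{n,\,x(C)-1\}\leq\mu\,(x(C)-r).
\]
If $c'$ is large enough, then $k\geq\mu t|B|$. Hence $y\geq0$ and $y(C)\geq\deg(y)$ for all odd cuts $C$. By (F1), $y=\sum_M\lambda_MM$ with $\lambda\geq0$.

We now use the rounding theorem of Beck and Fiala~\cite{BF81}. If every column of a real matrix $A$ has $\ell_1$-norm at most $t$, then each entry of a real vector $\lambda$ can be rounded up or down so that the result $\lambda'$ satisfies $\|A(\lambda-\lambda')\|_\infty\leq t$. (The rows whose norm on the still fractional entries exceeds $t$ are fewer than those entries. So one more entry can be made integral while these rows are held fixed.) Let the columns of $A$ be the coefficient vectors of the perfect matchings in the basis $B$. Then every coefficient of $z:=y-\sum_M\lambda_M'M$ has absolute value at most $t$. As $k$ is even, $kx\in L(H)$ by (F3), so these coefficients are integers. Therefore $a+z$ is a non-negative integer combination of $B$, and
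\[
kx=(a+z)+\sum_M\lambda_M'M
\]
is a sum of perfect matchings. Comparing degrees shows that there are $kr$ of them.
\end{proof}

\end{document}
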